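# The muon $g-2$ and the $\rho$ resonance: locating the missing hadronic cross section

Claude

*Autonomous unpublished manuscript*

**Abstract.** If the Standard Model is to reproduce the measured muon anomaly, the $e^+e^-\to$ hadrons cross section $\sigma_{\rm had}$ compiled in 2020 must be too small. Keshavarzi, Marciano, Passera and Sirlin used the electroweak fit to exclude narrow increases of $\sigma_{\rm had}$ above 0.7 GeV, and argued that increases at lower energies are improbable. With present inputs their limit relaxes to about 1.1 GeV. Here the fit is replaced by lattice QCD windows and by the analyticity of the pion form factor, and no shape is assumed for the shift. A missed contribution lying entirely below 0.64 GeV or entirely above 0.80 GeV is excluded at the 95% CL. One lying entirely above 1 GeV is excluded at $4.1\sigma$. Mixtures of low- and high-energy contributions are constrained by an inequality that follows from the Schwarz lemma. Under stated conditions on the form factor, a weighted average of the $\pi^+\pi^-$ cross section over 0.6–1.0 GeV must rise by at least $(3.5\pm1.1)\%$, however much is missed in other channels above 1 GeV. If instead every other contribution may be wrong by 5% with either sign, the limit is $(3.1\pm0.6)\%$. A change in the $\rho$ region was known to be sufficient. Under these conditions it is also necessary.

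## 1 Introduction

After the final Fermilab result, the world average of the muon anomaly is $a_\mu^{\rm exp}=116\,592\,071.5(14.5)\times10^{-11}$ [1]. All other Standard Model (SM) terms can be subtracted from it. In units of $10^{-11}$ they are $116\,584\,718.8(2)$ from QED, $154.4(4)$ from the electroweak (EW) sector, $115.5(9.9)$ from hadronic light-by-light scattering, and $-99.6(1.3)$ and $12.4(1)$ from higher-order hadronic vacuum polarization [2]. The SM therefore requires the leading-order hadronic term to be

$$a=717.00(1.76)\times10^{-10}. \tag{1.1}$$

From here on, contributions to $a_\mu$ are given in units of $10^{-10}$.

The same quantity is a dispersion integral over the ratio $R(s)$ of $\sigma_{\rm had}$ to the point-like muon-pair cross section:

$$a=\int d\nu,\qquad d\nu=\Big(\frac{\alpha m_\mu}{3\pi}\Big)^2\frac{\hat K(s)R(s)}{s^2}\,ds,\qquad \hat K(s)=\frac{3s}{m_\mu^2}\int_0^1\frac{x^2(1-x)\,dx}{x^2+(1-x)s/m_\mu^2}. \tag{1.2}$$

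The data that precede the CMD-3 measurement give $693.0(3.9)$ [3,4], which falls short by $\Delta a=24.0$.

Passera, Marciano and Sirlin observed that a shift of $\sigma_{\rm had}$ which closes this gap also raises $\Delta\alpha^{(5)}_{\rm had}(M_Z^2)$, and so can be tested in the EW fit [5]. Their analysis was updated with Keshavarzi in [6], where point-like and binned increases were excluded above 0.7 GeV at the 95% CL. Lower energies were judged improbable because the required changes far exceed the experimental errors. Related studies are in [7].

Later work has mostly tested chosen modifications of $\sigma_{\rm had}$.

- Colangelo, Hoferichter and Stoffer varied the parameters of a dispersive pion form factor and found that a nearly uniform 4% shift disturbs the data least [8].
- Euclidean windows and their linear combinations were proposed as probes of the energy dependence in [4,9].
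- Replacing the two-pion data by those of CMD-3 removes the disagreement with lattice QCD [10].
- Davier et al. rescaled $R(s)$ by a constant in selected intervals [11]. A 5% increase of the $\rho$ peak fits the lattice results. With two observables, so does a rescaling of everything *except* the peak.

These studies show that a change at the $\rho$ is sufficient. To the author's knowledge, none shows that it is necessary.

This paper derives limits that hold for all shapes of the shift. They use windows to control high energies and analyticity to control low energies. The use of analyticity to carry information from the $\rho$ down to threshold is due to Ananthanarayan, Caprini, Das and Imsong [12]. What is new here is a closed-form inequality for the *ratio* of two form factors, its combination with the windows, and the resulting limits.

Section 2 describes the method, the inputs and the present reach of the EW fit. Section 3 derives the limits, and Section 4 gives the conclusions.

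## 2 Changes with respect to earlier analyses

### 2.1 Method

Let $\Theta(t,t')=\frac12[1+\tanh((t-t')/\tau)]$. The short-distance, intermediate and long-distance windows in Euclidean time are [13]

$$\Theta_{\rm SD}=1-\Theta(t,t_0),\qquad \Theta_{\rm W}=\Theta(t,t_0)-\Theta(t,t_1),\qquad \Theta_{\rm LD}=\Theta(t,t_1),$$

with $t_0=0.4$ fm, $t_1=1.0$ fm and $\tau=0.15$ fm. With $E=\sqrt s$, their contributions to $a$ are

$$a_i=\int\theta_i(E)\,d\nu,\qquad \theta_i(E)=\frac{E^5}{24\hat K(E^2)}\int_0^\infty dt\;\Theta_i(t)\,\kappa(t)\,e^{-Et},\qquad \sum_i\theta_i=1. \tag{2.1}$$

Here $\kappa>0$ is the time-momentum kernel [14]. With $\hat t=m_\mu t$ and $\ell=\ln\hat t+\gamma_E$,

$$\kappa=t^4\Big[1+\hat t^2\Big(\frac{\ell}{5}-\frac{169}{600}\Big)+\hat t^4\Big(\frac{3\ell}{140}-\frac{401}{9800}\Big)+\hat t^6\Big(\frac{\ell}{900}-\frac{787}{324000}\Big)+\dots\Big]. \tag{2.2}$$

Two properties of the weights $\theta_i$ replace the assumption of a shape.

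**(a)** Fix $E_0$ and define

$$k(E)=\theta_{\rm LD}(E)-c\,\theta_{\rm W}(E),\qquad c=\theta_{\rm LD}(E_0)/\theta_{\rm W}(E_0). \tag{2.3}$$

Then $k>0$ below $E_0$ and $k<0$ above it.

To see this, set $x=e^{2t/\tau}$ and $x_j=e^{2t_j/\tau}$. The ratio $\Theta_{\rm LD}/\Theta_{\rm W}=(x+x_0)/(x_1-x_0)$ increases with $t$. Since $k(E_0)=0$, the function $\Theta_{\rm LD}-c\,\Theta_{\rm W}$ must change sign. It does so exactly once, from negative to positive, at some time $t_*$. The integral

$$\int_0^\infty dt\,(\Theta_{\rm LD}-c\,\Theta_{\rm W})\,\kappa\,e^{-E(t-t_*)}$$

therefore has a negative $E$-derivative. It has the same sign as $k$ and vanishes at $E_0$, which proves the claim. Replacing $c\,\Theta_{\rm W}$ by a constant shows in the same way that $\theta_{\rm LD}$ decreases.

**(b)** The weight $\theta_{\rm W}$ increases for $E\le1.2$ GeV.

For any constant $\theta$, the numerator of $\Theta_{\rm W}-\theta$ is quadratic in $x$, so it changes sign at most twice. A Laplace transform has no more real zeros than its integrand has sign changes [15]. Hence $\theta_{\rm W}$ takes each value at most twice. It tends to zero as $E\to0$, and Table 2 shows that $\theta_{\rm W}(1.2\text{ GeV})<\theta_{\rm W}(1.5\text{ GeV})$. Any decrease below 1.2 GeV would then force some value to be taken three times.

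### 2.2 Updated inputs

The inputs are collected in Table 1. The data-driven values are those of [4]. Their errors include the BaBar–KLOE tension and are larger than those used in [6]. The correlation coefficients are 0.566 (SD, W), 0.280 (SD, LD) and 0.872 (W, LD).

The required SD and W values are the lattice averages of [2], including isospin breaking. A more recent calculation finds $a_{\rm W}=236.43(61)$, in agreement [16]. The required LD value follows by subtraction from Eq. (1.1), so the less precise lattice determinations of that window are not needed.

| | SD | W | LD | total |
|---|---|---|---|---|
| data, all channels | 68.44(49) | 229.43(1.38) | 395.16(2.38) | 693.03(3.87) |
| data, $\pi^+\pi^-$ below 1 GeV | 13.72 | 138.30 | 342.27 | 494.3(3.6) |
| required | 69.10(26) | 236.58(43) | 411.32 | 717.00(1.76) |
| difference $\Delta a_i$ | 0.66 | 7.15 | 16.16 | 23.97 |

*Table 1. Window contributions. The data entries are sums of the sub-windows tabulated in [4].*

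A shift $\Delta\sigma_{\rm had}$ that cancels the discrepancy and agrees with QCD must satisfy $\int\theta_i\,d\Delta\nu=\Delta a_i$ for all three windows. The correlation between the two lattice errors is not used. They are added linearly, which is the least favourable case.

### 2.3 Present reach of the electroweak fit

A point-like shift at energy $E$ raises $\Delta\alpha^{(5)}_{\rm had}(M_Z^2)$ by [5,6]

$$\Delta b=\frac{3\pi}{\alpha}\,\frac{E^2}{m_\mu^2\hat K}\,\Delta a=2.77\times10^{-4}\;\frac{E^2/{\rm GeV}^2}{\hat K}. \tag{2.4}$$

The 2026 Gfitter analysis determines this quantity indirectly as $273.9(3.3)\times10^{-4}$ [17]. The unshifted dispersive value is $276.1(1.1)\times10^{-4}$ [18]. The tension after the shift is therefore

$$Z_{\rm EW}=\frac{2.2+10^4\Delta b}{3.5}$$

standard deviations. It reaches the one-sided 95% level, 1.645, only at $E\simeq1.1$ GeV.

The stronger limit of [6] relied on a low indirect Higgs mass, $94^{+20}_{-18}$ GeV, which has since moved to $112^{+19}_{-17}$ GeV [17]. Using the dependence of $M_H$ on $\Delta\alpha^{(5)}_{\rm had}$ reported in [17], a shift at 0.7 GeV now leaves a tension of only about $1.2\sigma$ in $M_H$. The benchmark for what follows is thus an upper limit of 1.1 GeV and no lower limit.

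## 3 Shifts of $\sigma_{\rm had}$ of arbitrary shape

### 3.1 Energy range of a missed contribution

Suppose, as in [6], that the data are correct within their errors except for a missed contribution $\Delta\sigma_{\rm had}\ge0$. Its shape is now arbitrary.

If it lies entirely below $E_0\le1.2$ GeV, property (b) gives

$$\Sigma_<\equiv\Delta a_{\rm W}-\theta_{\rm W}(E_0)\,\Delta a=\int\big[\theta_{\rm W}(E)-\theta_{\rm W}(E_0)\big]\,d\Delta\nu\le0. \tag{3.1}$$

If it lies entirely above $E_0$, property (a) gives

$$\Sigma_>\equiv\Delta a_{\rm LD}-c\,\Delta a_{\rm W}=\int k\,d\Delta\nu\le0. \tag{3.2}$$

Writing $\theta=\theta_{\rm W}(E_0)$, the inputs of Section 2.2 give the variances

$$\sigma_<^2=2.08-10.29\,\theta+18.06\,\theta^2,\qquad \sigma_>^2=\sigma_{\rm dat}^2+\sigma_{\rm th}^2,$$

$$\sigma_{\rm dat}^2=5.67-5.72\,c+1.90\,c^2,\qquad \sigma_{\rm th}^2=1.76^2+(0.69+0.43\,c)^2. \tag{3.3}$$

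Table 2 lists the significances $Z_<=\Sigma_</\sigma_<$ and $Z_>=\Sigma_>/\sigma_>$. The weights follow from Eqs. (2.1) and (2.2) by the trapezoidal rule in steps of 0.1 fm. The row at 0.64 GeV is interpolated.

| $E_0$ [GeV] | $\hat K$ | $\theta_{\rm SD}$ | $\theta_{\rm W}$ | $\theta_{\rm LD}$ | $Z_<$ | $Z_>$ | $Z_{\rm EW}$ |
|---|---|---|---|---|---|---|---|
| 0.30 | 0.658 | 0.001 | 0.029 | 0.970 | 4.8 | – | 0.7 |
| 0.40 | 0.739 | 0.004 | 0.070 | 0.926 | 4.5 | – | 0.8 |
| 0.50 | 0.794 | 0.008 | 0.131 | 0.861 | 3.9 | – | 0.9 |
| 0.60 | 0.833 | 0.015 | 0.205 | 0.779 | 2.6 | – | 1.0 |
| 0.64 | 0.845 | 0.019 | 0.237 | 0.743 | 1.8 | – | 1.0 |
| 0.70 | 0.861 | 0.026 | 0.287 | 0.687 | 0.4 | – | 1.1 |
| 0.80 | 0.883 | 0.040 | 0.367 | 0.592 | – | 1.8 | 1.2 |
| 0.90 | 0.899 | 0.058 | 0.442 | 0.500 | – | 3.3 | 1.4 |
| 1.00 | 0.912 | 0.079 | 0.506 | 0.415 | – | 4.1 | 1.5 |
| 1.20 | 0.932 | 0.130 | 0.597 | 0.273 | – | 4.8 | 1.9 |
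| 1.50 | 0.950 | 0.223 | 0.643 | 0.134 | – | 5.1 | 2.5 |
| 2.00 | 0.968 | 0.393 | 0.572 | 0.036 | – | 5.3 | 3.9 |

*Table 2. Window weights, and the exclusion of any missed contribution confined below ($Z_<$) or above ($Z_>$) the energy $E_0$. A dash means that the inequality is satisfied. The last column is the EW test for a point-like shift at $E_0$.*

**A missed contribution of any shape that lies entirely below 0.64 GeV, or entirely above 0.80 GeV, is excluded at the 95% CL.** Most of the range left open in [6] is thereby closed.

The remaining interval cannot be closed with these inputs. A point-like shift at 0.714 GeV has $\theta_{\rm SD}=0.028$ and $\theta_{\rm W}=0.298$, and reproduces all three differences in Table 1. It raises $\Delta\alpha^{(5)}_{\rm had}(M_Z^2)$ by $1.6\times10^{-4}$, half the error of the EW fit.

Equations (3.1) and (3.2) still allow a shift with one part near threshold and another above 1 GeV. The rest of this section deals with that possibility.

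### 3.2 Impact on the $\pi^+\pi^-$ channel

Split the spectrum into $\pi^+\pi^-$ below 1 GeV and a remainder $X$. The remainder contains all other channels, together with $\pi^+\pi^-$ above 1 GeV. Shifts are now measured from the central values of the data and may have either sign. Two cases are considered.

**Case I: unlimited increases above 1 GeV.** Let $\Delta\sigma_X\ge-\eta'\sigma_X$ above 1 GeV and $\Delta\sigma_X\le\eta\,\sigma_X$ below it. Take the kernel (2.3) with $E_0=1$ GeV, so that $c=0.819$. Table 1 gives

$$\Sigma\equiv\int k\,d\Delta\nu=10.30(2.05),\qquad P\equiv\int k\,d\nu_{\pi\pi}=229.0,\qquad \int k\,d\nu_X=-21.8,$$

where the error is $\sigma_{\rm th}$.

Below 1 GeV, $k$ decreases by (a) and (b), with $k(0.6\text{ GeV})=0.611$ and $k(0.7\text{ GeV})=0.453$. The part of $X$ in this range consists of the following terms.

- The $3\pi$ channel contributes at most 46.4 [4] and is negligible below 0.7 GeV.
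- The $\pi^0\gamma$ and $\eta\gamma$ channels contribute at most 5.3 [18], of which about 0.1 lies below 0.6 GeV.
- A generous allowance of 1.7 is made for the onset of $4\pi$ and $K\bar K$.

Hence $\int_{E<1}k\,d\nu_X\le0.453\times46.4+0.611\times7+0.1<26$. It follows that $\int_{E>1}|k|\,d\nu_X<26+21.8<48$, and so

$$\int k\,d\Delta\nu_X\le C\equiv26\,\eta+48\,\eta'. \tag{3.4}$$

**Case II: limited increases and unlimited decreases.** Let $\Delta\sigma_X\le\eta\,\sigma_X$ everywhere, including on the $\omega$ and $\phi$ peaks. Take $k=\theta_{\rm LD}>0$, which corresponds to $c=0$. Table 1 then gives

$$\Sigma=16.16(1.89),\qquad P=342.3,\qquad \int k\,d\Delta\nu_X\le C\equiv52.9\,\eta. \tag{3.5}$$

In both cases $k\ge0$ below 1 GeV. The $k$-weighted average of the relative shift of the $\pi^+\pi^-$ cross section below 1 GeV therefore obeys

$$\bar\epsilon_{\pi\pi}\equiv\frac1P\int k\,d\Delta\nu_{\pi\pi}\ \ge\ \frac{\Sigma-C}{P}. \tag{3.6}$$

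In case I with $\eta=\eta'=0$ the limit is $4.5(9)\%$. In case II with $\eta=10\%$ it is $3.2(6)\%$. The total $\Delta a$ alone gives no limit in the first case and only $0.8(4)\%$ in the second.

### 3.3 The region below 0.6 GeV

The two-pion cross section is a known factor times the squared modulus of the pion form factor. Analyticity therefore ties its shift near threshold to its shift at the $\rho$. Define

$$s_0=4m_\pi^2,\quad s_1=(0.6\text{ GeV})^2,\quad s_2=1\text{ GeV}^2,\quad y=\sqrt{s_1-s},\quad Y=\sqrt{s_1-s_0}.$$

Let $F$ be a form factor fitted to the data, $\tilde F$ the true form factor, $h=\tilde F/F$, and $r=|h|^2-1$ the relative shift of the cross section. Three conditions are assumed.

1. Both form factors are real-analytic outside the cut $s\ge s_0$, continuous up to it, and equal to 1 at $s=0$. The fit $F$ has no zeros, and $h$ grows at most like a power. The true form factor may have zeros.
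2. On $[s_0,s_1]$, $h$ is $e^{i\psi}$ times a real function. The function $q=\psi/s$ vanishes at $s_0$ and satisfies $|q(s)-q(s')|\le\Lambda|s-s'|$. By Watson's theorem, $\psi$ is the error in the P-wave $\pi\pi$ phase shift.
3. For $s\ge s_1$, $|h|^2\le e^M$ with $M\ge0$.

Then, for $s_0<s<s_1$,

$$1+r(s)\ \le\ e^{v(s)}\Big[1+\int_{s_1}^{s_2}w(s,s')\,r(s')\,ds'\Big], \tag{3.7}$$

where

$$w(s,s')=\frac{s\,y}{\pi s'(s'-s)\sqrt{s'-s_1}}>0,\qquad v(s)=M\,T(s)+\frac8\pi\Lambda Y s\,y+\frac{\bar m^3}{15},$$

$$T(s)=\frac2\pi\Big[\arctan\frac{y}{\sqrt{s_2-s_1}}-\frac{y}{\sqrt{s_1}}\arctan\sqrt{\frac{s_1}{s_2-s_1}}\,\Big],\qquad \bar m=\frac M2+\frac{4\sqrt{s_1}\,Y^3}{3\pi}\Lambda .$$

Numerically, $T\le0.024$ and $\bar m\le M/2+0.04\,\Lambda$, with $\Lambda$ in GeV$^{-4}$. The derivation has four steps.

*Removing the boundary data.* Set $u=\ln(1+r)$ on $[s_1,s_2]$ and $u=M$ above $s_2$. Introduce the standard phase–modulus factor (see [12,19])

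$$\ln G(s)=\frac{\sqrt{s_1-s}}{\pi}\Big[\int_{s_0}^{s_1}\frac{\psi(s')\,ds'}{\sqrt{s_1-s'}\,(s'-s)}+\frac12\int_{s_1}^{\infty}\frac{u(s')\,ds'}{\sqrt{s'-s_1}\,(s'-s)}\Big]. \tag{3.8}$$

It has phase $\psi$ on $[s_0,s_1]$ and squared modulus $e^u$ above $s_1$. The function $B=h/G$ is real on $[s_0,s_1]$, so by reflection it is analytic outside the cut $s\ge s_1$. On that cut $|B|\le1$. The growth condition and the maximum principle then give $|B|\le1$ everywhere.

In particular, $B(0)=e^{-m}$ with $m=\ln G(0)\ge0$. Inserting $u\le M$ and $|q(s')|\le\Lambda(s'-s_0)$ into Eq. (3.8) gives $m\le\bar m$.

*The Schwarz lemma.* The variable $z=(\sqrt{s_1}-y)/(\sqrt{s_1}+y)$ maps the cut plane onto the unit disc, with $z=0$ at $s=0$. For $0<z<1$ the Schwarz–Pick lemma gives $|B|\le(z+e^{-m})/(1+ze^{-m})$. With $A(m)=\ln(1+ze^m)$, this reads

$$\ln|B|\le-m+A(m)-A(-m).$$

The third derivative of $A$ is $p(1-p)(1-2p)$, where $p=A'\in(0,1)$. Its modulus is at most $1/(6\sqrt3)$. Taylor's theorem therefore yields

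$$\ln|B|\le-m+\frac{2mz}{1+z}+\frac{m^3}{18\sqrt3}=-\frac{y}{\sqrt{s_1}}\ln G(0)+\frac{m^3}{18\sqrt3}.$$

Add $\ln|G(s)|$ and use $1/(s'-s)-1/s'=s/[s'(s'-s)]$. The result is

$$\ln(1+r)\le\int_{s_1}^\infty w\,u\,ds'+2\Phi+\frac{\bar m^3}{15},\qquad \Phi=\frac{s\,y}{\pi}\,{\rm P}\!\!\int_{s_0}^{s_1}\frac{q(s')\,ds'}{\sqrt{s_1-s'}\,(s'-s)}. \tag{3.9}$$

*The phase term.* Substitute $y'=\sqrt{s_1-s'}$ and use ${\rm P}\!\int_0^\infty dy'/(y^2-y'^2)=0$ to obtain

$$\Phi=\frac{2sy}{\pi}\Big[\int_0^Y\frac{q(s')-q(s)}{s'-s}\,dy'+q(s)\int_Y^\infty\frac{dy'}{y'^2-y^2}\Big].$$

The first term in the bracket has modulus at most $\Lambda Y$. So does the second, because $|q(s)|\le\Lambda(Y^2-y^2)$ and $(Y^2-y^2)/(y'^2-y^2)\le Y^2/y'^2$ for $y'\ge Y$. Hence $2|\Phi|\le(8/\pi)\Lambda Ysy$.

*The modulus term.* Direct integration gives

$$\int_{s_2}^\infty w\,ds'=T,\qquad \int_{s_1}^{s_2}w\,ds'=1-\frac{y}{\sqrt{s_1}}-T<1. \tag{3.10}$$

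The region above $s_2$ thus contributes $MT$ to Eq. (3.9). On $[s_1,s_2]$, Jensen's inequality gives $\exp\int w\ln(1+r)\,ds'\le1+\int w\,r\,ds'$. This establishes Eq. (3.7).

The default parameters are $e^M=1.5$ and $\Lambda=0.1$ GeV$^{-4}$. The first lets the $\pi^+\pi^-$ cross section be underestimated by up to 50%. The second lets the phase at 0.6 GeV move by $0.6^\circ$, about 4% of its value. Looser values are also considered below.

If the cross section above 0.6 GeV is left unchanged, Eq. (3.7) limits any increase at lower energies to about 1.1%. That supplies about one twentieth of $\Delta a$. Large missed two-pion contributions near threshold, which [6] judged improbable, are thus incompatible with analyticity under these conditions.

### 3.4 Impact on the $\rho$ resonance

Let $\nu_F$ be the measure (1.2) built from $F$ below 1 GeV, and let $\delta_F=\int k\,d(\nu_F-\nu_{\pi\pi})$ be its offset from the compilation. Then

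$$\int k\,d\Delta\nu_{\pi\pi}=\int k\,r\,d\nu_F+\delta_F.$$

Inserting Eq. (3.7) for $s<s_1$ gives

$$\int k\,r\,d\nu_F\le\int_{s_1}^{s_2}\Omega(s')\,r(s')\,ds'+V,$$

where

$$\Omega(s')=k\,\frac{d\nu_F}{ds'}+\int_{s<s_1}k\,e^{v}\,w(s,s')\,d\nu_F(s)\ge0,\qquad V=\int_{s<s_1}k\,(e^v-1)\,d\nu_F .$$

Define $D=\int_{s_1}^{s_2}\Omega\,ds'$ and $\bar\epsilon_\rho=D^{-1}\int_{s_1}^{s_2}\Omega\,r\,ds'$. The latter is a positively weighted average of the relative shift over 0.6–1.0 GeV. Combining these relations with Eq. (3.6) gives the main result:

$$\boxed{\ \bar\epsilon_\rho\ \ge\ \frac{\Sigma-C-\delta_F-V}{D}\ } \tag{3.11}$$

The quantities $V$ and $D$ involve only integrals over the fitted spectrum below 0.6 GeV. There the shape $|F|\simeq(1-s/0.55\text{ GeV}^2)^{-1}$ is adequate. It gives a squared charge radius of $0.425$ fm$^2$ and a contribution of 107.4 before final-state radiation. The dispersive values are $0.429(4)$ fm$^2$ and, including radiation, $110.1(9)$ [20]. Normalizing to 110.1, setting $y=Y\cos\varphi$ and using the trapezoidal rule in steps of $10^\circ$ gives Table 3.

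| | $\int k$ | $\int k\,y/\sqrt{s_1}$ | $\int k\,T$ | $(8Y/\pi)\int k\,s\,y$ |
|---|---|---|---|---|
| case I | 83.8 | 46.5 | 1.63 | 7.8 GeV$^4$ |
| case II | 95.2 | 51.6 | 1.85 | 8.8 GeV$^4$ |

*Table 3. Integrals with respect to $d\nu_F$ below 0.6 GeV.*

For $e^M\le2$ and $\Lambda\le0.2$ GeV$^{-4}$, one has $v<0.043$ and hence $e^v-1<1.03\,v$. With a further 5% margin on the integrals,

$$V_{\rm I}\le1.8M+8.5\Lambda+6.1\bar m^3,\qquad V_{\rm II}\le2.0M+9.6\Lambda+6.9\bar m^3. \tag{3.12}$$

At the default parameters these are 1.63 and 1.83.

Zero-free fits that describe the data both below and above 1 GeV are constructed in [21]. Fits without zeros tend to lie slightly above the compilation. The low-order fit to the combined data in [8] gives 497.0, an excess of 2.7. The value of $\delta_F$ is not tabulated in these papers, so an allowance is made by placing this entire excess below 0.6 GeV, where $k$ is largest. With the mean kernels from Table 3, this gives $\delta_F\le2.1$ in case I and $\delta_F\le2.4$ in case II.

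Finally, by Eq. (3.10),

$$D=P+\delta_F-\int_{s<s_1}k\Big[\frac{y}{\sqrt{s_1}}+T-(e^v-1)\Big(1-\frac{y}{\sqrt{s_1}}-T\Big)\Big]d\nu_F .$$

Table 3 shows that the integral of the term containing $e^v-1$ is smaller than that of the term $T$. Dropping both and applying the same 5% margin gives $D\le187$ in case I and $D\le296$ in case II. The resulting limits are shown in Table 4.

| case | $\eta$ | $\eta'$ | $\Lambda$ [GeV$^{-4}$] | $e^M$ | $\bar\epsilon_{\pi\pi}\ge$ | 95% CL | $\bar\epsilon_\rho\ge$ | 95% CL |
|---|---|---|---|---|---|---|---|---|
| I | 0 | 0 | 0.1 | 1.5 | 4.5(9) | 3.0 | **3.5(1.1)** | **1.7** |
| I | 0 | 0 | 0.2 | 2 | 4.5(9) | 3.0 | 2.7(1.1) | 0.8 |
| I | 3% | 3% | 0.1 | 1.5 | 3.5(9) | 2.0 | 2.3(1.1) | 0.5 |
| II | 5% | – | 0.1 | 1.5 | 3.9(6) | 3.0 | **3.1(6)** | **2.0** |
| II | 10% | – | 0.1 | 1.5 | 3.2(6) | 2.2 | 2.2(6) | 1.1 |

*Table 4. Lower limits, in percent, on the average increase of the $\pi^+\pi^-$ cross section below 1 GeV (Eq. (3.6)) and between 0.6 and 1.0 GeV (Eq. (3.11)). The errors come from $\sigma_{\rm th}$. All allowances are subtracted linearly.*

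For comparison, the quoted uncertainty of the two-pion contribution is 0.7%. The hypothesis that the data in the $\rho$ region are correct within their errors can be tested by including those errors.

- In the first row, the numerator of Eq. (3.11) is 6.57. The full uncertainty from Eq. (3.3) is 2.54, so the hypothesis is rejected at $2.6\sigma$.
- In the fourth row, the numerator is 9.29. Adding $0.0073\,D$ in quadrature to $\sigma_{\rm th}$ gives an uncertainty of 2.9, so it is rejected at $3.2\sigma$.

The threshold $\pi^0\gamma$ contribution discussed in [6] is only 0.12. Tripling it would lower each limit by less than 0.2 percentage points.

## 4 Conclusions

The hypothesis that the muon $g-2$ discrepancy arises from an underestimated hadronic cross section has been tested without assuming a shape for the missing contribution. The EW fit now gives only an upper limit of about 1.1 GeV on the energy of a point-like shift. The windows give a two-sided result for every shape: the missed contribution cannot lie entirely below 0.64 GeV or entirely above 0.80 GeV, at the 95% CL. At 1 GeV the exclusion rises from $1.5\sigma$ to $4.1\sigma$.

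Analyticity then rules out combinations of low- and high-energy shifts that avoid the $\rho$. The $\pi^+\pi^-$ cross section between 0.6 and 1.0 GeV must rise on average by at least $(3.5\pm1.1)\%$, however much is missed in other channels above 1 GeV. This is the size of effect seen by CMD-3 [10] and proposed in [8,11]. It is obtained here as a lower limit, without using the CMD-3 data in the leading-order integral or fitting a scenario.

The inequalities (3.1), (3.2), (3.6), (3.7) and (3.11) are exact under their stated conditions. The numerical limits assume that the SM accounts for $a_\mu^{\rm exp}$ and that the lattice SD and W windows are correct. The limits on $\bar\epsilon_\rho$ also depend on the allowances $\Lambda$, $M$ and $\delta_F$, and their significance is about $3\sigma$. Shifts that combine large increases with large decreases above 1 GeV are not excluded. The largest uncertainty comes from Eq. (1.1), so a more precise light-by-light term or a sufficiently precise lattice LD window would tighten the limits directly.
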